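\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G}
\newcommand{\src}{\mathsf s}
\newcommand{\tgt}{\mathsf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ori}{\mathfrak o}
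\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\BarC}{Bar}

\title[The localized index theorem for all cyclic cocycles]{The localized index theorem for all cyclic cocycles and all Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the periodic cyclic cohomology of the convolution algebra of a Lie groupoid, localized at its closed unit space. An explicit characteristic map identifies it with the twisted de Rham homology of the unit space. This gives a cohomological formula for the pairing of the index of an elliptic operator with an arbitrary continuous periodic cyclic cocycle. Only the germ of the groupoid is used, so the results hold for non-integrable Lie algebroids as well. For cocycles coming from Lie algebroid cohomology we recover the localized longitudinal index theorem of Pflaum, Posthuma and Tang.
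\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theorem of Connes and Skandalis \cite{CS} gives a topological description of the index of a leafwise elliptic operator on a foliation. In \cite[II.10]{C94}, Connes posed the corresponding problem for an arbitrary Lie groupoid $\G\rightrightarrows M$ with Lie algebroid $A$. Its cohomological form is as follows. An invariant elliptic operator $D$ has an index in the $K$-theory of the smooth convolution algebra $\cA$, and a periodic cyclic cocycle $\tau$ on $\cA$ turns this index into a number. One wants to express that number in terms of the symbol class $\sigma(D)\in K^0(A^*)$.

Formulas are known for special groupoids or special cocycles. Connes and Moscovici \cite{CM} treated Alexander--Spanier cocycles on a manifold. Connes \cite[III.7]{C94} and Gorokhovsky--Lott \cite{GL} treated \'etale and foliation groupoids, whose cyclic cohomology is known \cite{BN,CrM}. For a general groupoid, Pflaum, Posthuma and Tang \cite{PPT} attached cyclic cocycles to differentiable groupoid cocycles with values in the bundle $L$ of transverse densities. They computed the resulting indices through the van Est map, and later extended this to proper cocompact actions \cite{PPT2}. Perrot \cite{Pe} obtained formulas for a class of geometric cocycles. For cocycles of finite order, Carrillo Rouse \cite{CR} proved that the pairing depends only on $\sigma(D)$, and wrote it as a limit along the tangent groupoid. Blom and Posthuma \cite{BP} proved an algebraic index theorem for the enveloping algebra of any Lie algebroid.

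The theorem of \cite{PPT} has two restrictions. First, its cocycles do not differentiate transversally to the orbits, and they detect the homology of $M$ only in degrees up to the rank of the anchor. Second, $A$ must integrate to a Hausdorff groupoid. The question whether integrability can be dropped is raised at the end of \cite[\S6]{PPT}. In this paper we remove both restrictions.

Let $A$ be any Lie algebroid of rank $r$ over a closed manifold $M$, with anchor $\rho$ and orientation bundle $\ori$. It integrates to a local groupoid. The germs of continuous cyclic cochains along the units form a complex, whose cohomology we denote by $HP^\bullet_\loc(A)$. Every continuous periodic cyclic cocycle on a Lie groupoid integrating $A$ restricts to a class in this group. By an explicit formula, which makes no reference to index theory, we construct a map $\Phi$ from cyclic chains to $\ori$-valued forms on $M$. Its transpose $\Phi^*$ sends closed currents to cyclic cocycles.

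\begin{thma}
For every Lie algebroid $A$ over a closed manifold $M$, the map
\[
\Phi^*:\bigoplus_{p\equiv j-r\ (2)}H_p(M;\ori)\longrightarrow HP^j_\loc(A),\qquad j\in\mathbb Z/2,
\]
is an isomorphism, and it is independent of all choices.
\end{thma}

We write $\lambda$ for the inverse of $\Phi^*$. Thus every cocycle $\tau$ determines a homology class $\lambda(\tau)$ on $M$. Let $\pi_!$ be integration along the fibers of $\pi:A^*\to M$. We take characteristic forms without factors of $2\pi\ii$, so that a curvature $R$ gives $\ch=\tr e^{-R}$ and $\Td=\det\big(R/(e^R-1)\big)$.

\begin{thmb}
Let $D$ be an invariant elliptic pseudodifferential operator on a local groupoid integrating $A$. For every $\tau\in HP^0_\loc(A)$,
\[
\langle\tau,\Ind D\rangle=\frac1{(2\pi)^r}\Big\langle\lambda(\tau),\ \Td(A_\C)\wedge\pi_!\ch(\sigma(D))\Big\rangle .
\]
In particular, for any Lie groupoid over $M$, Hausdorff or not, this formula computes the pairing of $\Ind D\in K_0(\cA)$ with every continuous even periodic cyclic cocycle on $\cA$.
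\end{thmb}

For the cocycles $\chi(\varphi)$ of \cite{PPT}, the class $\lambda$ is given by the van Est map followed by the anchor.

\begin{thmc}
Let $\varphi$ be an antisymmetric localized differentiable $2k$-cocycle with van Est class $\alpha\in H^{2k}_{\rm Lie}(A;L)$. Let $\rho_*\alpha$ be the current $\omega\mapsto\int_M\alpha\wedge\rho^*\omega$. Then
\[
\lambda(\chi(\varphi))=(-1)^k\,\ii^{r^2}[\rho_*\alpha].
\]
Consequently, whether or not $A$ is integrable,
\[
\langle\chi(\varphi),\Ind D\rangle=\frac{(-1)^{k+r(r+1)/2}}{(2\pi\ii)^k}\int_M\alpha\wedge\rho^*\Big(\Td^{\rm top}(A_\C)\wedge\pi_!\ch^{\rm top}(\sigma(D))\Big),
\]
where ``top'' indicates the usual, rational normalization of the classes.
\end{thmc}

Up to sign and normalization conventions, the last formula is \cite[Theorem B]{PPT} after integration along the fibers. The class $\hat A(\pi^!A)$ used there corresponds to $\Td(A_\C)$.

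The map $\Phi$ is a superconnection formula of Jaffe--Lesniewski--Osterwalder type \cite{JLO,Q} for the regular representation. In place of a heat kernel we use a delta function that fixes the center of mass of a loop in a source fiber. To prove Theorem A we refine $\Phi$ to a map into the Weil algebra of $A$ \cite{AAC}, with test functions in place of polynomials, and show that this map computes the Hochschild cohomology. It is an analogue of the equivariant map of Block and Getzler \cite{BG}; compare also \cite{Ka,Ni} for Lie algebras and Lie groups. Theorem B then follows by deforming to the vector bundle $A$, as with Connes' tangent groupoid (see also \cite{ENN}). There the Todd class appears as a Jacobian, in the spirit of \cite{FFS}. The calculus on local groupoids is due to Nistor, Weinstein and Xu \cite{NWX}. Its use for the integrability question is suggested in a remark that is suppressed in the arXiv source of \cite{PPT}.

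Our results concern the smooth algebra. We do not determine which localized classes extend to a given global groupoid or to its $C^*$-algebra. In particular, we do not give a topological construction of the index in $K_0(C^*(\G))$.

Section \ref{sec:loc} sets up the localized pairing and Section \ref{sec:char} constructs $\Phi$. Theorems A, B and C are proved in Sections \ref{sec:weil}, \ref{sec:index} and \ref{sec:vanest}. Section \ref{sec:ex} contains examples.

\section{Localization}\label{sec:loc}

\subsection{Local groupoids}
Put $m=\dim M$. Every Lie algebroid is the Lie algebroid of a local Lie groupoid $\G$, whose germ along $M$ is unique \cite{CF,CMS}. We shrink $\G$ whenever convenient. The product $gh$ requires $\src(g)=\tgt(h)$. We put $\G_y=\src^{-1}(y)$ and $A_y=T_{1_y}\G_y$, and we identify sections of $A$ with right invariant vector fields.

A \emph{chart} is an open embedding $x:\G\to A$ which maps $\G_y$ into $A_y$, sends $1_y$ to $0$, and has the identity as its fiber derivative there. The exponential map of a connection provides one. If $A$ comes from a Lie groupoid, we take for $\G$ the domain of a chart. For this the groupoid need not be Hausdorff; as usual, its source fibers are.

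Let $\cA=\Gamma_c^\infty(\G,\src^*|{\bigwedge}^rA^*|)$. We regard $a\in\cA$ as the right invariant family of smoothing operators on the fibers $\G_y$ with kernel $a(h,h'):=a(hh'^{-1})$. A product of any given number of elements is defined once their supports are close enough to $M$.

\subsection{Localized cyclic cohomology}
All tensor products are completed inductive ones. Put $C_0=\cA$ and $C_n=(\cA\oplus\C1)\otimes\cA^{\otimes n}$ for $n\ge1$. Thus $C_n$ is a space of test sections on $\G^{n+1}\sqcup\G^n$. We use the Hochschild boundary $b$ and the operator
\[
B(a_0\otimes\dots\otimes a_n)=\sum_{j=0}^n(-1)^{nj}\,1\otimes a_j\otimes\dots\otimes a_n\otimes a_0\otimes\dots\otimes a_{j-1},
\]
which is zero when $a_0=1$. A continuous cochain is a distribution on $\G^{n+1}\sqcup\G^n$. Embed $M$ diagonally in each power of $\G$, and let $\mathscr C^n$ be the sheaf on $M$ of germs of $n$-cochains at points of the diagonal.

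Call an operator \emph{local} if, for every $y$, it takes elements supported sufficiently near the point corresponding to $y$ to elements supported arbitrarily near that point. The transpose of a continuous local operator is a morphism of sheaves. This applies to $b$ and $B$.

\begin{definition}
$HP^\bullet_\loc(A)$ is the cohomology of the $\mathbb Z/2$-graded complex $\big(\bigoplus_n\Gamma(M,\mathscr C^n),\,b+B\big)$.
\end{definition}

For a global groupoid, taking germs gives a map from the continuous periodic cyclic cohomology $HP^\bullet(\cA)$ to $HP^\bullet_\loc(A)$.

\subsection{The localized index class}
We use the calculus of \cite{NWX}. Invariant pseudodifferential operators have reduced kernels that are conormal to $M$. An elliptic operator is invertible modulo $\cA$, and a reduced kernel can be cut off arbitrarily close to $M$ at the cost of an element of $\cA$.

Let $D$ be elliptic from $E^+$ to $E^-$. After adding an identity operator we may assume that $E^-$ is trivial. Write $E^+$ as the image of an idempotent matrix $p$ over $C^\infty(M)$. Cut off $D$, and choose a parametrix $Q$, with small supports. With $S_0=p-QD$ and $S_1=1-DQ$, the matrix
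\begin{equation}\label{eq:P}
P=\begin{pmatrix}S_0\\ D\end{pmatrix}\begin{pmatrix}S_0&(p+S_0)Q\end{pmatrix}
=\begin{pmatrix}S_0^2&S_0(p+S_0)Q\\ DS_0&1-S_1^2\end{pmatrix}
\end{equation}
is an idempotent. It differs from $P_\infty={\rm diag}(0,1)$ by a matrix over $\cA$ with small support. On a global groupoid, $\Ind D=[P]-[P_\infty]$. The Chern character is the $(b+B)$-cycle
\[
\Ch(P)=\tr(P-P_\infty)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\tr\big((P-\tfrac12)\otimes P^{\otimes2k}\big).
\]

Choose $f_1,\dots,f_N\in C^\infty(M)$ with small supports and $\sum f_j^2=1$. As in \cite{CrM}, apply the unital extension of the homomorphism $a\mapsto(f_jaf_l)_{jl}$ to $P$, and call the result $P^f$. Any given finite number of components of $\Ch(P^f)$ are then supported as close to the diagonal as we wish. For a localized even cocycle $\tau$ we put
\[
\langle\tau,\Ind D\rangle:=\tau(\Ch(P^f)).
\]
The proof of Theorem B will show that this is independent of the choices once all supports are small enough.

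The families $(\cos u,f_1\sin u,\dots,f_N\sin u)$ connect $P$ to $P^f$ through idempotents of small support. So, by homotopy invariance, we may use $P$ itself if $\tau$ is a cocycle on all tensors of elements of small support. Hence our pairing agrees with the usual one for global cocycles, and with the localized pairing of \cite{PPT}.

\section{The characteristic map}\label{sec:char}

\subsection{A superconnection formula}
Let $\cW$ be the algebra of smooth functions of finitely many real parameters with values in a finite dimensional Grassmann algebra. Let $d_\cW$ be a real odd derivation of $\cW$ with square zero. Let $\Gamma$ be an odd real vector field near $0\in\R^r$ with coefficients in $\cW$, and let $x^1,\dots,x^r$ be the coordinates on $\R^r$. Adjoin even variables $\zeta\in\R^r$ and odd variables $\psi_1,\dots,\psi_r$. Put $\kappa=\sum\zeta_j\,\partial/\partial\psi_j$ and
\[
\bA=d_\cW+\kappa+\Gamma-\ii\,\psi\cdot x,\qquad \bF=\bA^2=V-\ii\,\zeta\cdot x+N .
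\]
Here $V$ is the vector field obtained from $d_\cW\Gamma$ by setting the odd variables to zero, and $N$ is a first order operator with nilpotent coefficients. We multiply $\Gamma$ by a cut-off function equal to $1$ near $0$, and assume that $V$ is then small in the $C^1$ norm. If $\phi_t$ is its flow, then
\begin{equation}\label{eq:flow}
\big(e^{-t(V-\ii\zeta\cdot x)}f\big)(x)=\exp\Big(\ii\,\zeta\cdot\int_0^t\phi_{-u}(x)\,du\Big)\,f(\phi_{-t}(x)).
\end{equation}
The operator $e^{-t\bF}$ is defined from this by the Duhamel expansion in $N$, which is finite.

Let $a_0,\dots,a_n$ be smooth families of operators defined near $0\in\R^r$. Each is either a differential operator or a smoothing operator with kernel supported in $|x-x'|\le\varepsilon$, and at least one is smoothing. Set
\begin{equation}\label{eq:J}
J(a_0\otimes\dots\otimes a_n)=\int\frac{d\zeta}{(2\pi)^r}\int d\psi\int_{\Delta^n}\Tr\big(a_0e^{-t_0\bF}[\bA,a_1]e^{-t_1\bF}\cdots[\bA,a_n]e^{-t_n\bF}\big)\,dt .
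\end{equation}
Here $\int d\psi\,(w\,\psi_1\cdots\psi_r)=w$, and the simplex $\Delta^n$ has volume $1/n!$. By a \emph{loop} we mean a closed broken path that follows the flow of $-V$ for a total time $1$ and makes one jump for each smoothing factor, between two points in the support of its kernel. Let $\bar x$ be the time average of $x$ along the loop.

\begin{lemma}\label{lem:JLO}
For $\varepsilon$ small, depending on $n$, formula \eqref{eq:J} defines an element of $\cW$. It depends continuously on the chain, and it involves only the germs of the data along loops with $\bar x=0$. Moreover
\[
d_\cW\circ J=J\circ(b+B).
\]
\end{lemma}

\begin{proof}
Suppose first that the smoothing kernels have compact support. By \eqref{eq:flow}, the trace is a finite sum of integrals of $q\,e^{\ii\zeta\cdot\bar x}$ over the end points of the jumps. The amplitude $q$ is smooth, compactly supported in these points, and polynomial in $\zeta$. The derivative of $\bar x$ under simultaneous translation of the points is close to the identity, because $V$ is $C^1$-small. So $\bar x$ is a submersion, and the trace is a Schwartz function of $\zeta$, uniformly in the times and smoothly in the parameters. Integration over $\zeta$ produces derivatives of $\delta(\bar x)$. This proves the first two assertions.

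The last one is the computation of \cite{JLO,Q}. Let $T(c)$ be the integral over $\Delta^n$ in \eqref{eq:J}. We have
\[
(d_\cW+\kappa)\Tr S=\Tr[\bA,S],\qquad[\bA,e^{-t\bF}]=0,\qquad[\bA,[\bA,a]]=[\bF,a].
\]
In $(d_\cW+\kappa)T(c)$, the term in which $\bA$ hits $a_0$ equals $T(Bc)$, by cyclicity of the trace. To the other terms apply
\[
\int_0^te^{-u\bF}[\bF,a]e^{-(t-u)\bF}du=ae^{-t\bF}-e^{-t\bF}a .
\]
By the Leibniz rule they add up to $T(bc)$. Finally, $\int d\psi$ annihilates the image of $\kappa$.

A loop with $\bar x=0$ stays within distance $(n+1)\varepsilon+\sup|V|$ of the origin. For general kernels we may therefore cut off outside a fixed neighbourhood of $0$. This changes neither side of the identity, and the result does not depend on the cut-offs.
\end{proof}

\subsection{The map $\Phi$}
Let $\mathfrak b$ be a Lie algebroid over $M$; we shall need $TM$ and $A$. A \emph{$\mathfrak b$-connection} on the fibers of $\G$ is a bundle map $\src^*\mathfrak b\to T\G$ whose composition with $d\src$ is the anchor. In a chart and a local frame of $A$ it acts as $d_{\mathfrak b}+\Gamma$, with $\cW=\Omega(\mathfrak b)$. Its curvature has form degree two, so $V=0$.

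\begin{proposition}\label{prop:global}
A chart and a $\mathfrak b$-connection define, by \eqref{eq:J}, a local chain map
\[
J:(C_\bullet,b+B)\to(\Omega(\mathfrak b;\ori),d_{\mathfrak b}).
\]
It vanishes on $C_n$ for large $n$. Two choices give maps that are homotopic through a local homotopy, which also vanishes on $C_n$ for large $n$.
\end{proposition}

\begin{proof}
Under a change of frame $x'=gx$, put $\psi'=(g^{-1})^T\psi$ and
\[
\zeta'=(d_{\mathfrak b}+\kappa)\psi'=(g^{-1})^T\zeta+(d_{\mathfrak b}g^{-1})^T\psi .
\]
This leaves $\bA$ unchanged. A nilpotent translation of $\zeta$ does not affect the integral of a Schwartz function. The linear part multiplies $\int d\zeta\int d\psi$ by the sign of $\det g$. Thus $J$ is globally defined with values in $\ori$.

Suppose that a chain is supported near $(1_{y_0},\dots,1_{y_0})$. The points $h$ of a contributing loop then have $\tgt(h)$ near $y_0$ and $x(h)$ near $0$, so $\src(h)$ is near $y_0$. Hence $J$ is local. Each $[\bA,a_j]$ is linear in the odd variables, so $J=0$ on $C_n$ for $n>r+\operatorname{rank}\mathfrak b$.

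Given two choices, interpolate the charts and the connections linearly on $\G\times\R\rightrightarrows M\times\R$. Apply the construction for $\mathfrak b\times T\R$ to chains that are constant along $\R$. Integration over $[0,1]$ gives the homotopy.
\end{proof}

\begin{definition}
The \emph{characteristic map} $\Phi:C_\bullet\to\Omega(M;\ori)$ is the map $J$ for $\mathfrak b=TM$.
\end{definition}

It sends $C_n$ to forms of degree congruent to $n-r$ modulo $2$. Its transpose $\Phi^*$ is a morphism of complexes of sheaves from currents to $\bigoplus_n\mathscr C^n$. We compute $H_\bullet(M;\ori)$ by currents, that is, by continuous functionals on $\Omega(M;\ori)$.

\section{The Weil algebra and localized cyclic cohomology}\label{sec:weil}

Fix $y_0\in M$ and put $o=1_{y_0}$. Choose a chart $x$, a coordinate ball $Y$ around $y_0$ with coordinates $y^a$, and a frame $e_1,\dots,e_r$ of $A$ over $Y$. Then $(y,x)$, with $y=\src$, are coordinates on $\G$ near $o$. Repeated indices are summed.

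\subsection{A map to the Weil algebra}
Let $v_j$ be the image of the right invariant field $e_j$ under inversion. These left invariant fields satisfy the same bracket relations as the $e_j$, and they commute with all right invariant operators. In coordinates,
\[
v_j=\rho_j^a(y)\,\partial_{y^a}+\mu_j,\qquad \mu_j=\mu_j^l(y,x)\,\partial_{x^l},\qquad\mu_j^l(y,0)=-\delta_j^l .
\]

Let $\cW$ consist of the smooth functions of $y\in Y$ and of small $X\in\R^r$ with values in the Grassmann algebra on $\theta^1,\dots,\theta^r,\eta^1,\dots,\eta^m$. It has two anticommuting differentials. The first is given by $dy^a=\eta^a$ and $d\theta^j=X^j$. The second, $\delta$, is the Lie algebroid differential on $y$ and on the dual frame $\theta$, extended by $\delta d=-d\delta$. Give $\eta^I\theta^K$ the degree $r+|I|-|K|$, which lies between $0$ and $m+r$. Then $d$ has degree $1$ and $\delta$ has degree $-1$. Note that $\delta$ never lowers the number of $\theta$'s.

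We apply Lemma \ref{lem:JLO} with $d_\cW=\delta+d$ and $\Gamma=\theta^j\mu_j$. On functions on $\G$ we have $\delta+\Gamma=\theta^jv_j$. Hence $\delta+\Gamma$ has square zero and commutes with right invariant operators $a$. It follows that
\begin{equation}\label{eq:weilF}
\begin{split}
\bF&=X^j\mu_j-\ii\,\zeta\cdot x-\theta^j\eta^a\,\partial_{y^a}\mu_j-\ii\,\theta^j\psi_l\,\mu_j^l,\\
[\bA,a]&=\eta^c[\partial_{y^c},a]-\ii\,\psi_l[x^l,a].
\end{split}
\end{equation}
Here $V=X^j\mu_j$, which is $C^1$-small for small $X$.

Give $\eta$ weight $1$, $\theta$ weight $-1$ and $\psi$ weight $1$. Then $\bF$ has weight $0$ and $[\bA,a]$ has weight $1$. Since $\int d\psi$ removes $r$ factors $\psi$, the map $J$ sends $n$-chains to elements of degree $n$. Separating degrees in Lemma \ref{lem:JLO} gives
\begin{equation}\label{eq:mixed}
\delta J=Jb,\qquad dJ=JB .
\end{equation}
Near $x=0$, the flow of $-V$ for a total time $1$ causes a displacement $X$, up to an error of at most $|X|/2$. On a loop this must be cancelled by the jumps. So $|X|$ is at most twice the total size of the jumps. Therefore $J$ takes chains supported near $o$ to the space $\cW_c$ of elements with compact support near $(y_0,0)$, and it is local.

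All complexes in this section depend on a small neighbourhood $W$, either of $o$ or of $(y_0,0)$, in which the supports lie. Taking continuous duals and then the direct limit over $W$ gives the \emph{dual germ complex}. For $C_\bullet$ this is the stalk $\mathscr C^\bullet_{y_0}$. We call a local chain map an \emph{equivalence} if it induces a quasi-isomorphism of dual germ complexes. All filtrations below are split as filtrations of topological vector spaces, so they pass to these duals.

\begin{theorem}\label{thm:HKR}
The map $J:(C_\bullet,b)\to(\cW_c,\delta)$ is an equivalence.
\end{theorem}

We prove this by replacing the smoothing operators in all tensor factors but the first by differential operators.

\subsection{The universal enveloping algebra}
Let $\cO=C^\infty(Y)$. Let $\cU=\bigoplus_\beta\cO e^\beta$ be the algebra of right invariant differential operators over $Y$, with the direct sum topology. Functions in $\cO$ act through $\tgt$. Put $\cE=\cA\oplus\cU$. For an algebra $\cR$ and a bimodule $\mathcal N$, let $C(\cR,\mathcal N)=\bigoplus_n\mathcal N\otimes\cR^{\otimes n}$ be the Hochschild complex. Only the factors $\cA$ are required to have support in $W$. By Lemma \ref{lem:JLO} and \eqref{eq:weilF}, $J$ extends to a local chain map
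\[
J:(C(\cE,\cA),b)\to(\cW_c,\delta).
\]

Let $\mathcal N$ be a tensor power of $\cA$, with $\cU$ acting from the left on the first factor and from the right on the last. Let $F_\ell C(\cU,\mathcal N)$ consist of the chains whose differential operators have total order at most $\ell$.

\begin{lemma}\label{lem:koszul}
Antisymmetrization
\[
\epsilon:\mathcal N\otimes{\textstyle\bigwedge}^\bullet(y^1,\dots,y^m)\otimes{\textstyle\bigwedge}^\ell(e_1,\dots,e_r)\longrightarrow\gr_\ell C(\cU,\mathcal N)
\]
is a continuous homotopy equivalence for each $W$. The source carries the Koszul differential of the operators $\nu\mapsto\nu y^a-y^a\nu$. The inclusion $F_r\subset C(\cU,\mathcal N)$ is an equivalence.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the associated graded complex is the Hochschild complex of the commutative algebra $\cO[e_1,\dots,e_r]$, with the $e_j$ acting by zero on $\mathcal N$. Since $Y$ is convex, Hadamard's lemma shows that the Koszul complex on the generators $y^a,e_j$ is a continuously split free bimodule resolution of this algebra (cf.\ \cite{C85}). Antisymmetrization maps it to the bar resolution and lifts the identity. It is therefore a homotopy equivalence of complexes of bimodules, and the homotopies can be chosen to preserve the degree in $e$. Tensoring with $\mathcal N$ gives the first claim.

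In particular, $\gr_\ell$ is contractible for $\ell>r$. For fixed $W$, the dual of $C(\cU,\mathcal N)/F_r$ thus has a complete filtration with acyclic quotients, and so is acyclic. Now pass to the limit over $W$.
\end{proof}

Write $\BarC(\cR)=\bigoplus_n\cA\otimes\cR^{\otimes n}\otimes\cA$ for the two-sided bar complex.

\begin{lemma}\label{lem:bar}
For $\cR=\cA$, $\cU$ or $\cE$, multiplication $\BarC(\cR)\to\cA$ is an equivalence. It remains one after tensoring with powers of $\cA$. For $\cR=\cA$ it remains one after tensoring with powers of $\cU$ or $\cE$ as well.
\end{lemma}

\begin{proof}
For small $z\in\R^r$, let $u_z$ be left translation by the local bisection $\{x=z\}$. Choose $\beta\in C_c^\infty(\R^r)$ with integral $1$ and support near $0$. Choose $f\in C_c^\infty(Y)$ equal to $1$ near $y_0$. For $a$ supported near $o$, put
\[
\varsigma(a)=\int\beta(z)\,au_z^{-1}\otimes u_zf\;dz .
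\]
The bisections foliate a neighbourhood of $o$, so $\varsigma(a)$ is a smooth element of $\cA\otimes\cA$. The map $\varsigma$ is left $\cE$-linear, and composing it with multiplication gives $af=a$. Its values have arbitrarily small support if $\beta$, $f$ and $a$ have sufficiently small supports. Applying $\pm\varsigma$ to the last factor therefore contracts the augmented bar complex for $\cR=\cA$ and for $\cR=\cE$. This contraction is unaffected by further tensor factors.

For $\cR=\cU$, identify $\BarC(\cU)$ with $C(\cU,\cA\otimes\cA)$ and use Lemma \ref{lem:koszul}. The Koszul operators are, up to sign, multiplication by the functions $\src(g)^a-\tgt(h)^a$ on $\G\times\G$. These are part of a coordinate system. So the dual germ complex of $\gr_\ell$ has cohomology only in degree $\ell$. That cohomology consists of germs of distributions on the manifold of composable pairs, with values in $\bigwedge^\ell A^*$. On chains, the identification is given, up to the factor $1/\ell!$, by restricting to composable pairs and taking the wedge product of the symbols of $\ell$ first order operators.

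Applying $b$ to antisymmetrized chains shows that the next differential is the Chevalley--Eilenberg differential for the action
\[
a\otimes a'\mapsto ae_j\otimes a'-a\otimes e_ja' .
\]
In the coordinates $(gh,h)$, the dual of this action is differentiation along $e_j$ in the variable $h$. We thus obtain the de Rham complex, with distribution coefficients, along the fibers of the multiplication map. By the Poincar\'e lemma its cohomology lies in degree zero and consists of the pull-backs under multiplication. Further factors $\cA$ only add parameters to this argument.
\end{proof}

\begin{lemma}\label{lem:zigzag}
The inclusions
\[
C_\bullet\supset C(\cA,\cA)\subset C(\cE,\cA)\supset C(\cU,\cA)
\]
are equivalences.
\end{lemma}

\begin{proof}
The quotient $C_\bullet/C(\cA,\cA)$ is the augmented bar complex of $\cA$, which is acyclic by Lemma \ref{lem:bar}.

For $\cR=\cA,\cU,\cE$, consider the first quadrant double complex $C(\cR,\BarC(\cA))$. Filtering by the number of factors $\cR$ and using Lemma \ref{lem:bar}, we see that its augmentation to $C(\cR,\cA)$ is an equivalence. Filtering instead by the bar degree $j$, we get the graded pieces
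\[
C(\cR,\cA\otimes\cA^{\otimes j}\otimes\cA)\cong\BarC(\cR)\otimes\cA^{\otimes j}.
\]
By Lemma \ref{lem:bar}, each of these is equivalent to $\cA\otimes\cA^{\otimes j}$, compatibly with the inclusions $\cA\subset\cE\supset\cU$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HKR}}
By Lemmas \ref{lem:koszul} and \ref{lem:zigzag}, it suffices to treat the restriction of $J$ to $F_rC(\cU,\cA)$. Let $F_\ell\cW_c$ be the subcomplex of elements containing at least $r-\ell$ factors $\theta$.

Operators of order zero commute with $x$. Hence, on a chain in $F_\ell$, at most $\ell$ of the commutators in \eqref{eq:J} contribute a factor $\psi$. By \eqref{eq:weilF}, each remaining $\psi$ comes with a $\theta$. So $J$ preserves the filtrations. It is enough to show that $\gr_\ell J\circ\epsilon$ is an isomorphism near the base points for $0\le\ell\le r$.

Consider $\epsilon(a\otimes y^I\wedge e_K)$ with $|K|=\ell$. In a term with exactly $r-\ell$ factors $\theta$, the following must hold:
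\begin{itemize}
\item each $e_j$ contributes $-\ii\psi_l[x^l,e_j]=\ii\psi_l\,e_j(x^l)$;
\item each $y^a$ contributes $\eta^c\partial_{y^c}\tgt^a$;
\item the summand $\theta^j\eta^a\partial_{y^a}\mu_j$ of $\bF$ does not occur.
\end{itemize}
All inserted operators are thus multiplications by functions.

The only smoothing factor is $a$. A loop is therefore a single flow line $u\mapsto\phi_{-u}(h)$, $0\le u\le1$, in $\G_y$, closed by one jump. By the implicit function theorem, the equation $\bar x=0$ has a unique small solution $h=h(y,X)$. It is smooth and satisfies $h(y,0)=1_y$. Trivializing the densities, we obtain
\[
(\gr_\ell J\circ\epsilon)(a\otimes\omega)(y,X)=a(\gamma(y,X))\,T(y,X)\,\omega,\qquad\gamma(y,X)=\phi_{-1}(h)\,h^{-1},
\]
where $T$ is a smooth square matrix.

We have $\gamma(y,0)=1_y$ and $x(\gamma(y,X))=X+O(|X|^2)$, so $\gamma$ is a local diffeomorphism. At $X=0$ the loop is constant at $x=0$. There the factors listed above are $\ii\psi_j$ and $\eta^a$, and the exponentials give $\exp(-\ii\theta^j\psi_j)$. Hence $T(y,0)$ sends $y^I\wedge e_K$ to a nonzero multiple of $\eta^I\theta^{K'}$, where $K'$ is the complement of $K$. So $T$ is invertible near $(y_0,0)$, and the theorem follows. \qed

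\subsection{Proof of Theorem A}
Independence of the choices is part of Proposition \ref{prop:global}. We first show that $\Phi^*$ is a quasi-isomorphism on the stalk at $y_0$. By the same proposition, we may assume that the connection is the trivial one in the coordinates $(y,x)$. Then
\[
\Phi=\ev\circ J,
\]
where $\ev:\cW_c\to\Omega_c(Y)$ sets $\theta=X=0$ and $\eta^a=dy^a$.

By \eqref{eq:mixed} and Theorem \ref{thm:HKR}, the cone of $J^*$ is a mixed complex that is bounded below and acyclic for $b$. The top component of a finite $(b+B)$-cocycle in the cone is a $b$-coboundary. Subtracting a total coboundary thus lowers the top degree, and after finitely many steps we reach zero. So $J^*$ is a quasi-isomorphism for the total differentials.

Next, $\ev\circ\delta=0$ and $\ev\circ d=d\circ\ev$. Write $d=\eta^a\partial_{y^a}+X^j\partial_{\theta^j}$. The second summand is the Koszul differential of the coordinates $X^j$, which resolves evaluation at $X=\theta=0$. Filtering by the number of $\eta$'s, we see that the dual germ complex of $\ker\ev$ is acyclic for $d$. This complex is concentrated in finitely many degrees. Removing the lowest component of a cocycle repeatedly shows that it is acyclic for $\delta+d$. So $\ev^*$, and hence $\Phi^*$, is a quasi-isomorphism on stalks.

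The cone of $\Phi^*$ is therefore an exact, $2$-periodic complex of sheaves. Its terms are fine, being $C^\infty(M)$-modules. If $\mathscr Z^j$ are its sheaves of cocycles, then
\[
H^1(M,\mathscr Z^j)\cong H^{m+1}(M,\mathscr Z^{j-m})=0 .
\]
Hence the complex of global sections is exact. Since $M$ is compact, taking global sections commutes with the direct sum over $n$. This proves Theorem A. \qed

\section{The localized index theorem}\label{sec:index}

\subsection{The case of a vector bundle}
Let $\G$ be the vector bundle $A$, with fiberwise addition and the identity chart. Use a linear connection with curvature $R$. The Fourier transform $\hat a(\xi)=\int a(z)e^{-\ii\xi\cdot z}$ turns convolution into the product of Schwartz functions on $A^*$. In $\pi_!$ we place the fiber differentials on the right.

\begin{proposition}\label{prop:todd}
For this groupoid,
\[
\Phi(a_0\otimes\dots\otimes a_n)=\frac1{(2\pi)^r}\det\Big(\frac R{e^R-1}\Big)\wedge\pi_!\Big(\frac1{n!}\,\hat a_0\,d\hat a_1\wedge\dots\wedge d\hat a_n\Big).
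\]
\end{proposition}

\begin{proof}
Work at a point of $M$, in a frame whose connection form vanishes at that point. There
\[
\bF=-(Rx)\cdot\partial_x-\ii\,\zeta\cdot x .
\]
The operator $[\bA,a]$ is a convolution operator with Fourier transform $d\hat a$, if we identify $\psi_j$ with $d\xi_j$. It therefore suffices to prove that, for convolution operators $c_0,\dots,c_n$ and every point of $\Delta^n$,
\begin{equation}\label{eq:jac}
\int\frac{d\zeta}{(2\pi)^r}\Tr\big(c_0e^{-t_0\bF}\cdots c_ne^{-t_n\bF}\big)=\det\Big(\frac R{e^R-1}\Big)\int\hat c_0\cdots\hat c_n\,\frac{d\xi}{(2\pi)^r}.
\end{equation}
The Duhamel expansion is the Taylor expansion in $R$, so we may take for $R$ a small real matrix. By \eqref{eq:flow}, the left side is
\[
\int\delta(\bar x)\prod_{j=0}^nc_j(z_j)\,dx_0\cdots dx_n,
\]
where, with indices modulo $n+1$,
\[
z_j=e^{t_{j-1}R}x_{j-1}-x_j,\qquad\bar x=\sum_j\int_0^{t_j}e^{uR}x_j\,du .
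\]
We have $\sum z_j=R\bar x$, so the delta function forces $\sum z_j=0$.

The substitution $(x_0,\dots,x_n)\mapsto(x_0,z_1,\dots,z_n)$ preserves volume. For fixed $z_1,\dots,z_n$, the derivative of $\bar x$ in $x_0$ is $\int_0^1e^{uR}du=(e^R-1)/R$. So the integral equals $\det(R/(e^R-1))$ times $(c_0*\dots*c_n)(0)$. This is \eqref{eq:jac}.
\end{proof}

\subsection{Proof of Theorem B}
Use a chart to view $\G$ as an open subset of $A$. The adiabatic local groupoid $\G_{\rm ad}\subset A\times\R$ over $M\times\R$ has source $(\src(g),\hbar)$, target $(\tgt(\hbar g),\hbar)$ and product
\[
g\cdot_\hbar h=\hbar^{-1}\big((\hbar g)(\hbar h)\big).
\]
The product extends smoothly to $\hbar=0$, where it is addition in $A$. At $\hbar=1$ we recover $\G$. We work over a neighbourhood of $M\times[0,1]$.

Extend the reduced kernel of $D$ constantly in $\hbar$. This gives an elliptic operator on $\G_{\rm ad}$ with the same principal symbol at every $\hbar$. Choose a parametrix for it with small support. After adding a smoothing term, we may assume that it restricts to $Q$ at $\hbar=1$. Formula \eqref{eq:P} then gives an idempotent $P_{\rm ad}^f$, with restrictions $P_\hbar^f$ and $P_1^f=P^f$.

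Define $\Phi$ on $\G_{\rm ad}$ by the identity chart and the pull-back of a linear connection on $A$. Then $\Phi(\Ch(P^f_{\rm ad}))$ is a closed form on $M\times[0,1]$. By \eqref{eq:J}, its restriction to $M\times\{\hbar\}$ is $\Phi(\Ch(P_\hbar^f))$. So the forms at $\hbar=0$ and $\hbar=1$ are cohomologous.

Let $\hat P$ be the Fourier transform of $P_0^f$, and $\hat P_\infty$ its constant value at infinity. The map $\hat a_0\otimes\dots\otimes\hat a_n\mapsto\hat a_0\,d\hat a_1\cdots d\hat a_n/n!$ takes $\Ch(\hat P)$ to the rapidly decreasing Chern--Weil form
\[
\tr\big(\hat Pe^{-(d\hat P)^2}\big)-\tr\hat P_\infty .
\]
The column in \eqref{eq:P} identifies the image of the Fourier transform of $P_0$ with $\pi^*E^+$. At infinity it maps $\pi^*E^+$ to the image $\pi^*E^-$ of $P_\infty$ by the full symbol, which is homotopic there to the principal symbol. Passing from $P_0$ to $P_0^f$ does not change the $K$-theory class. So this form represents $\ch(\sigma(D))$, and Proposition \ref{prop:todd} gives
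\begin{equation}\label{eq:chern}
\big[\Phi(\Ch(P^f))\big]=(2\pi)^{-r}\,\Td(A_\C)\wedge\pi_!\ch(\sigma(D))\quad\text{in }H^\bullet(M;\ori).
\end{equation}

Now let $\tau$ be an even localized cocycle. By Theorem A, near the diagonal we have
\[
\tau=\Phi^*c+(b+B)\tau'
\]
for a finite cochain $\tau'$ and a closed current $c$ representing $\lambda(\tau)$. If all supports are small enough, this identity can be evaluated on the cycle $\Ch(P^f)$. We get $\tau(\Ch(P^f))=c(\Phi(\Ch(P^f)))$. Together with \eqref{eq:chern}, this proves the formula and its independence of the choices. The statement for global groupoids follows from the last paragraph of Section \ref{sec:loc}. \qed

\begin{corollary}\label{cor:complete}
Two elliptic operators have the same pairing with every class in $HP^0_\loc(A)$ if and only if their symbol classes agree in $K^0(A^*)\otimes\mathbb Q$.
\end{corollary}

\begin{proof}
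The Chern character is injective on $K^0(A^*)\otimes\mathbb Q$, the map $\pi_!$ is the Thom isomorphism, and $\Td(A_\C)$ is invertible. By Theorem A, $\lambda$ maps onto the homology in the relevant parity.
\end{proof}

\section{Lie algebroid cohomology and the van Est map}\label{sec:vanest}

\subsection{The cocycles of Pflaum, Posthuma and Tang}
The line bundle $L=|{\bigwedge}^rA|\otimes|{\bigwedge}^mT^*M|$ is a representation of $\G$ and of $A$. For $\alpha\in\Omega^n(A;L)$ and $\beta\in\Omega^{r-n}(A;\ori)$, the product $\alpha\wedge\beta$ is a density on $M$. The integral of such densities satisfies Stokes' formula \cite{ELW}. In particular, $\rho_*\alpha$ is a closed current when $\alpha$ is closed.

A \emph{localized differentiable $n$-cochain} is a germ along $M$ of a function $\varphi(h_0,\dots,h_n)\in L_y$ of $h_0,\dots,h_n\in\G_y$ that is invariant under simultaneous right translation. The differential is the Alexander--Spanier differential. Antisymmetrization commutes with it, and we use antisymmetric cochains. With $x_j=x(h_j)$, the van Est map $\VE(\varphi)=\alpha$ is defined by
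\[
\varphi(h_0,\dots,h_n)=\frac1{n!}\,\alpha(x_1-x_0,\dots,x_n-x_0)+O(|x|^{n+1}).
\]
It induces an isomorphism onto $H^\bullet_{\rm Lie}(A;L)$ \cite[\S\S2.2, 5.3, 6]{PPT}. This needs only the germ of $\G$. Indeed, consider the double complex of invariant germs that depend on $h_0,\dots,h_n$ and are fiberwise forms in a further variable $g$. It is contracted in one direction by inserting $g$ among the $h_j$. It is contracted in the other by the Poincar\'e lemma in the coordinates $x(gh_0^{-1})$.

The product
\begin{equation}\label{eq:kernels}
a_0(h_n,h_0)\,a_1(h_0,h_1)\cdots a_n(h_{n-1},h_n),
\end{equation}
multiplied by $\varphi$, descends to a density on the space of tuples modulo right translation. Its integral is $\chi(\varphi)(a_0\otimes\dots\otimes a_n)$. We extend $\chi(\varphi)$ by zero to chains with $a_0=1$. This is the characteristic map of \cite[\S\S5.3, 6]{PPT}; the two ways of numbering the points differ by a cyclic permutation, which has no effect for even $n$. The map $\chi$ is injective on cochains. Its values are cyclic cochains, and up to sign it intertwines the differentials.

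\subsection{Proof of Theorem C}
There are two natural $A$-connections on the fibers of $\G$. The first is the pull-back of a $TM$-connection by the anchor; its map \eqref{eq:J} is $\rho^*\Phi$. The second is given by the left invariant fields $v_j$; call its map $J_A$. By Proposition \ref{prop:global} the two maps are homotopic. Hence, for a closed $\alpha\in\Omega^n(A;L)$ with $n=2k$, the cocycle $\Phi^*(\rho_*\alpha)$ is cohomologous to
\[
\tau_\alpha(c)=\int_M\alpha\wedge J_A(c).
\]

For the second connection, $\bF$ and $[\bA,a]$ are given by \eqref{eq:weilF} with $X=\eta=0$. In particular $\bF$ is a multiplication operator. So $J_A(a_0\otimes\dots\otimes a_n)(y)$ is the integral over $\G_y^{n+1}$ of \eqref{eq:kernels} times
\begin{equation}\label{eq:weight}
\int_{\Delta^n}dt\;\delta\Big(\sum_jt_jx_j\Big)\int d\psi\;\prod_{j=1}^n\big(\ii\,\psi\cdot(x_j-x_{j-1})\big)\;\exp\Big(\ii\,\theta^l\psi_q\sum_jt_j\,\mu_l^q(y,x_j)\Big).
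\end{equation}
This expression is antisymmetric in $h_0,\dots,h_n$. If $a_0=1$, then $x_n=x_0$ and the product vanishes.

Take a tuple near the diagonal and a point $t\in\Delta^n$. Since $\mu_l^q(y,0)=-\delta_l^q$, exactly one nearby right translate of the tuple satisfies $\sum t_jx_j=0$. It depends smoothly on the data, and the Jacobian of this equation has absolute value $1$ on the diagonal. Integrating first along the orbits of right translation, we conclude that
\[
\tau_\alpha=\chi(\varphi')
\]
for a smooth antisymmetric cochain $\varphi'$. It is a cocycle because $\tau_\alpha$ is one and $\chi$ is injective.

We now find the leading Taylor term of $\varphi'$. The product in \eqref{eq:weight} already vanishes to order $n$, so we may replace the exponential by $\exp(-\ii\theta^l\psi_l)$. By linearity and antisymmetry it suffices to take $x_j-x_{j-1}=e_j$. Put $q=r-n$. Since $n$ is even,
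\begin{align*}
\int d\psi\;\ii^n\,\psi_1\cdots\psi_n\prod_{l>n}(-\ii\theta^l\psi_l)
&=(-1)^k(-\ii)^q(-1)^{q(q-1)/2}\,\theta^{n+1}\cdots\theta^r\\
&=(-1)^k(-\ii)^{r^2}\,\theta^{n+1}\cdots\theta^r .
\end{align*}
The simplex contributes $1/n!$. Therefore $\VE(\varphi')=(-1)^k(-\ii)^{r^2}\alpha$.

If $\VE(\varphi)$ is cohomologous to $\alpha$, it follows that $\varphi-(-1)^k\ii^{r^2}\varphi'$ is the coboundary of an antisymmetric cochain. Hence
\[
[\chi(\varphi)]=(-1)^k\ii^{r^2}[\tau_\alpha]=(-1)^k\ii^{r^2}\,\Phi^*[\rho_*\alpha],
\]
which is the first assertion.

In Theorem B, only the component of degree $2(r-k)$ of $\Td(A_\C)\ch(\sigma(D))$ pairs with $\rho_*\alpha$. This component is $(2\pi\ii)^{r-k}$ times the rationally normalized one. The second assertion follows from
\[
(-1)^k\,\ii^{r^2}(2\pi)^{-r}(2\pi\ii)^{r-k}=(-1)^{k+r(r+1)/2}(2\pi\ii)^{-k}. \qed
\]

\section{Examples}\label{sec:ex}

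\subsection{The pair groupoid}
For $A=TM$, the map $\rho_*$ is Poincar\'e duality. Theorems A and C then say that every even localized class is a sum of classes of Alexander--Spanier cocycles, and they give the localized index theorem of \cite{CM}. For $k=0$ and $\varphi=1$, the cocycle $\chi(\varphi)$ is the operator trace. We obtain the Atiyah--Singer formula
\[
\operatorname{ind}D=(-1)^{m(m+1)/2}\int_M\Td^{\rm top}(T_\C M)\wedge\pi_!\ch^{\rm top}(\sigma(D)).
\]

\subsection{Transverse classes}
Suppose that the anchor has rank at most $l$ everywhere. Then $\rho^*$ annihilates forms of degree greater than $l$. By Theorem C, the cocycles of \cite{PPT} only reach $H_p(M;\ori)$ with $p\le l$, whereas Theorems A and B cover all of the homology.

For instance, let $A$ be a bundle of Lie algebras over $S^2$ whose underlying vector bundle is trivial of rank two. Let $D_E$ have as its symbol the Bott class twisted by a vector bundle $E$. The classes in $H^\bullet_{\rm Lie}(A;L)$ detect only the rank of $E$. The cocycle $\Phi^*[S^2]$ detects its degree.

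\subsection{A non-integrable Lie algebroid}
Let $M=S^2\times S^2\times S^1$. Let $\omega_1,\omega_2$ and $du$ be volume forms of total volume $1$ on the three factors. Put $\omega=\omega_1+\sqrt2\,\omega_2$, and let $A=TM\oplus\R$ be the central extension defined by $\omega$. The spherical periods of $\omega$ are dense in $\R$, so $A$ is not integrable \cite{CF}.

The representation $L$ is trivial. The $A$-form $\vartheta$ dual to the summand $\R$ satisfies $d\vartheta=\pm\omega$. Since $\omega\wedge(\omega_1-\sqrt2\,\omega_2)=0$, the form
\[
\alpha=\vartheta\wedge du\wedge(\omega_1-\sqrt2\,\omega_2)
\]
is closed. As a vector bundle, $A$ is trivial of rank $6$. Let $D$ be its Dirac operator twisted by a line bundle with first Chern class $n_1\omega_1+n_2\omega_2$. If $\VE(\varphi)=\alpha$, Theorem C gives
\[
\langle\chi(\varphi),\Ind D\rangle=\pm\frac{n_2-\sqrt2\,n_1}{(2\pi\ii)^2}.
\]
This single localized index determines both $n_1$ and $n_2$.

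\begin{thebibliography}{99}

\bibitem{AAC} C. Arias Abad and M. Crainic, \emph{The Weil algebra and the Van Est isomorphism}, Ann. Inst. Fourier \textbf{61} (2011), 927--970.

\bibitem{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 493--527.

\bibitem{BP} A. Blom and H. Posthuma, \emph{An index theorem for Lie algebroids}, arXiv:1512.07863.

\bibitem{BN} J.-L. Brylinski and V. Nistor, \emph{Cyclic cohomology of \'etale groupoids}, $K$-Theory \textbf{8} (1994), 341--365.

\bibitem{CMS} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{On local integration of Lie brackets}, arXiv:1703.04411.

\bibitem{CR} P. Carrillo Rouse, \emph{Higher localized analytic indices and strict deformation quantization}, arXiv:0810.4480.

\bibitem{C85} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

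\bibitem{C94} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. RIMS \textbf{20} (1984), 1139--1183.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{CrM} M. Crainic and I. Moerdijk, \emph{Foliation groupoids and their cyclic homology}, Adv. Math. \textbf{157} (2001), 177--197.

\bibitem{ENN} G. Elliott, T. Natsume and R. Nest, \emph{The Atiyah--Singer index theorem as passage to the classical limit in quantum mechanics}, Comm. Math. Phys. \textbf{182} (1996), 505--533.

\bibitem{ELW} S. Evens, J.-H. Lu and A. Weinstein, \emph{Transverse measures, the modular class and a cohomology pairing for Lie algebroids}, Quart. J. Math. \textbf{50} (1999), 417--436.

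\bibitem{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem{GL} A. Gorokhovsky and J. Lott, \emph{Local index theory over foliation groupoids}, Adv. Math. \textbf{204} (2006), 413--447.

\bibitem{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. \textbf{118} (1988), 1--14.

\bibitem{Ka} C. Kassel, \emph{L'homologie cyclique des alg\`ebres enveloppantes}, Invent. Math. \textbf{91} (1988), 221--251.

\bibitem{Ni} V. Nistor, \emph{Cyclic cohomology of crossed products by algebraic groups}, Invent. Math. \textbf{112} (1993), 615--638.

\bibitem{NWX} V. Nistor, A. Weinstein and P. Xu, \emph{Pseudodifferential operators on differential groupoids}, Pacific J. Math. \textbf{189} (1999), 117--152.

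\bibitem{Pe} D. Perrot, \emph{Index theory for improper actions: localization at units}, arXiv:1612.04090.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, \emph{The localized longitudinal index theorem for Lie groupoids and the van Est map}, Adv. Math. \textbf{270} (2015), 223--262. Section numbers refer to arXiv:1112.4857.

\bibitem{PPT2} M. J. Pflaum, H. Posthuma and X. Tang, \emph{The transverse index theorem for proper cocompact actions of Lie groupoids}, arXiv:1301.0479.

\bibitem{Q} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\end{thebibliography}

\end{document}
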